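# Entropy decay to the nonequilibrium steady state of the thermostated Kac model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonetto, Loss and Vaidyanathan proved that relative entropy decays like $e^{-\mu t/2}$ when every particle of a Kac system is coupled at rate $\mu$ to a single Maxwellian thermostat. They asked how to treat thermostats at different temperatures, for which the steady state is neither explicit nor reversible. We prove that the entropy relative to this steady state decays at the same sharp rate, with a prefactor depending only on the ratio of the extreme temperatures. The prefactor is $1$ at equal temperatures, and we determine its optimal order. The result extends to arbitrary collision graphs, arbitrary placement of the thermostats, and a class of non-Maxwellian thermostats. In each case the exact decay rate is the principal eigenvalue of a killed random walk.

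## 1. Introduction

### Previous results

Write $S(f|g)=\int\log(df/dg)\,df$ for relative entropy. Bonetto, Loss and Vaidyanathan [BLV] coupled each of the $N$ particles in Kac's model, at rate $\mu$, to one Maxwellian thermostat. They proved
$$S(f_t|\gamma)\le e^{-\mu t/2}S(f_0|\gamma),\tag{1}$$
where $\gamma$ is the Gaussian equilibrium. Their last section asks how to measure the approach to the steady state when there are two reservoirs at different temperatures.

The constant in (1) is optimal [TV]. The estimate has been extended to finite reservoirs [BGLR], to Fisher information [BHL] and to vector velocities [Ha]. When only $m$ of the $N$ particles are thermostated, Tossounian and Vaidyanathan [TV] obtained an entropy decay rate of order $m/N^2$ and a spectral gap of order $m/N$. In all these results the reference measure is Gaussian.

Out of equilibrium, Evans [Ev] proved existence and uniqueness of the steady state of the fully thermostated model, and exponential convergence in Fourier and Wasserstein distances. This followed work of Carlen, Lebowitz and Mouhot [CLM] on the Boltzmann equation. See also [BLP] for two finite reservoirs. These distances do not control relative entropy, and the Kac semigroup has no smoothing effect that could make up for this.

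Quantitative entropy decay to a nonequilibrium steady state is known for some diffusions, such as weakly anharmonic chains (see [Lu] and its references). I know of no earlier analogue of (1), uniform in $N$, for a nonequilibrium Kac model.

### The model

The state is $v\in\mathbb R^N$. There is a finite set of *interactions* $e$. Each occurs at a rate $\lambda_e>0$, with an independent uniform angle $\theta\in[0,2\pi]$, and is of one of two types.

* A *collision* of particles $i,j$ replaces $(v_i,v_j)$ by $(v_i\cos\theta+v_j\sin\theta,\,-v_i\sin\theta+v_j\cos\theta)$.
* A *thermostat* at particle $i$ replaces $v_i$ by $v_i\cos\theta+w\sin\theta$, where $w$ is a fresh sample from a density $g_e=e^{-U_e}$.

We assume that each $U_e$ is even and $C^2$, and that for some $0<T_-\le T_+$,
$$1/T_+\le U_e''\le 1/T_-.$$
The main example is a family of centered Maxwellians with temperatures in $[T_-,T_+]$. Several thermostats may act on one particle, so finite mixtures of such densities are also covered. Put
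$$r=T_+/T_-,\qquad \delta=r-1.$$

Let $\lambda_{ij}$ be the collision rate of the pair $\{i,j\}$, and let $\mu_i$ be the total thermostat rate at $i$. Assume that every connected component of the graph $\{\lambda_{ij}>0\}$ contains a thermostated particle. Define
$$(Hu)_i=\frac12\sum_{j\ne i}\lambda_{ij}(u_i-u_j)+\frac12\mu_iu_i,\qquad \kappa(t)=\max_i\,(e^{-tH}\mathbf 1)_i .$$
The matrix $H$ is symmetric and positive definite. Let $\rho$ be its least eigenvalue. The number $\kappa(t)=\|e^{-tH}\|_{\infty\to\infty}$ is the maximal survival probability of a killed random walk, and
$$e^{-\rho t}\le\kappa(t)\le\sqrt N e^{-\rho t}.$$

Let $P_t$ be the Markov semigroup, so that $f_t=f_0P_t$. It has a unique stationary law $f_\infty$ (Lemma 4). Define
$$\eta(t)=\sup\left\{\frac{S(fP_t|f_\infty)}{S(f|f_\infty)}:\ 0<S(f|f_\infty)<\infty\right\}.$$

### New results

**Theorem 1.**

(a) For all $N$, all rates and all $t\ge0$,
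$$\max\{e^{-\rho t},\ \kappa(t)/r\}\le\eta(t)\le r(1+60\delta)\,\kappa(t).$$
In particular, the exact exponential rate of $\eta$ is $\rho$, and $\eta=\kappa$ when $r=1$.

(b) If all thermostats are Maxwellian, then also
$$\eta(t)\le(1+300\delta)\,\kappa(t).$$

(c) For each $r>1$, the factor $1+300\delta$ in (b) cannot be replaced by any number smaller than $1+\delta$, even for $N=1$.

Write $C=r(1+60\delta)$. For Maxwellian thermostats one may also take $C=1+300\delta$.

**Corollary 2.**

(i) If $\mu_i=\mu$ for all $i$, then for any collision rates
$$S(f_t|f_\infty)\le C\,e^{-\mu t/2}S(f_0|f_\infty),$$
and the rate $\mu/2$ is optimal.

(ii) Let $\lambda_{ij}=2\lambda/(N-1)$, as in [BLV], and let exactly $m\ge1$ particles be thermostated, each at total rate $\mu$. Then
$$\exp\Big(-\frac{\mu m}{2N}t\Big)\le\eta(t)\le C\Big(1+\frac{\mu}{2\lambda}\Big)\exp\Big(-\frac{\lambda\mu}{2\lambda+\mu}\,\frac mN\,t\Big).$$

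(iii) For a nearest-neighbor chain with one thermostat at each end and all rates equal to $1$,
$$\rho=1-\cos\frac{\pi}{N+1},\qquad \eta(t)\le\sqrt2\,C\,e^{-t/(N+1)^2}.$$

The case $r=1$ of (i) is exactly (1). The case $r>1$ answers the question of [BLV], with no smallness assumption on the temperature difference.

The method also gives a dimension-free Talagrand inequality for the steady state. Here $W_2$ is the quadratic Wasserstein distance.

**Theorem 3.** For every probability measure $f$,
$$W_2(f,f_\infty)^2\le102\,T_+\,S(f|f_\infty).$$

The numerical constants are not optimized.

### Method and credit

Conditioning on the history of interactions writes the law of the system as a mixture of uniformly log-concave measures. A similar mixture structure is known for the Kipnis–Marchioro–Presutti model [DFG].

Section 3 proves entropy contraction relative to one component of the mixture. For a standard Gaussian component this is the mechanism of [BGLR, BHL], so the upper bound at $r=1$ is within reach of their methods. Our proof uses transport arguments in the style of [Ba, Co]. A related condition-number bound for Gibbs samplers appears in [ALZ].

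The main new step is in Section 4. We prove a transport inequality for the *mixing measure*, in the dual form of [BG], with a constant independent of the graph, the rates and the time. It uses the fact that an interaction with angle $0$ does nothing. A change in the rate of interactions can therefore be absorbed by creating or removing mass near $\theta=0$. This resembles the role of the boundary in the transport distance of [FG].

## 2. Preliminaries

Rescale the velocities so that $T_-=1$ and $T_+=r$. We identify measures with their densities. We write $\gamma_x$ for the centered Gaussian with covariance matrix $x$, and $\langle\cdot\rangle$ for the average over $\theta\in[0,2\pi]$.

We use joint convexity of $S$, the data processing inequality, and the variational formulas
$$\log\int e^Fd\sigma=\max_f\Big\{\int F\,df-S(f|\sigma)\Big\},\qquad S(f|\sigma)=\sup_F\Big\{\int F\,df-\log\int e^Fd\sigma\Big\}.\tag{2}$$
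In the first formula $F$ is bounded and the maximizer is $f\propto e^F\sigma$. In the second, bounded Lipschitz $F$ suffice. The inequality $\int F\,df\le S(f|\sigma)+\log\int e^Fd\sigma$ holds for every $f$-integrable $F$.

We also use the Brascamp–Lieb variance inequality [BL]: if a probability density $\zeta=e^{-U}$ satisfies $\nabla^2U\ge L^{-1}I$, then
$$\operatorname{Var}_\zeta(q)\le L\int|\nabla q|^2d\zeta.\tag{3}$$

Let $\mathcal C_n$ be the set of probability densities $e^{-U}$ on $\mathbb R^n$ such that $U$ is even, $U\in C^2$, and $r^{-1}I\le\nabla^2U\le I$. Call $f$ *regular* if $f\propto e^F\sigma$ for some $\sigma\in\mathcal C_N$ and some bounded Lipschitz $F$.

Let $K_{e,\theta}$ be the Markov kernel of interaction $e$ at angle $\theta$. Note that $K_{e,0}$ is the identity. The *history* up to time $t$ is the random list $(e_1,\theta_1),\dots,(e_n,\theta_n)$ of interactions and angles. It does not include the thermostat velocities. Put
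$$K_t=K_{e_1,\theta_1}\cdots K_{e_n,\theta_n},\qquad\text{so that}\qquad P_t=\mathbb E K_t.$$
Given the history, $K_t$ is the kernel of $v\mapsto A_tv+B_tw$, where $w$ is the vector of independent thermostat velocities. The matrix $[A_t\ B_t]$ consists of the first $N$ rows of an orthogonal matrix, so
$$A_tA_t^{\mathsf T}+B_tB_t^{\mathsf T}=I.\tag{4}$$
In particular $P_t$ preserves the class of bounded Lipschitz functions.

**Lemma 4.**

(i) If $\sigma\in\mathcal C_N$, then $\sigma K_t\in\mathcal C_N$ for every history.

(ii) $\mathbb E[A_t^{\mathsf T}A_t]=\operatorname{diag}(e^{-tH}\mathbf 1)\le\kappa(t)I$. Consequently,
$$\mathbb E\,W_2(fK_t,gK_t)^2\le\kappa(t)W_2(f,g)^2.\tag{5}$$

(iii) There is a unique stationary law $f_\infty$, and $fP_t\to f_\infty$ weakly for every $f$. Moreover,
$$r^{-N/2}\gamma_I\le f_\infty\le r^{N/2}\gamma_{rI}.\tag{6}$$

*Proof.* (i) The classes $\mathcal C_n$ are stable under products and rotations, so it remains to consider a marginal $e^{-V(x)}=\int e^{-U(x,y)}dy$. The function $V$ is even and $C^2$, and
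$$\nabla^2V=\mathbb E[\nabla_x^2U\mid x]-\operatorname{Cov}(\nabla_xU\mid x)\le I.$$
By Prékopa's theorem, marginals of log-concave functions are log-concave. Hence $V-|x|^2/(2r)$ is convex.

(ii) Let $A_{e,\theta}$ be the matrix $A$ of a single interaction. The semigroup $M\mapsto\mathbb E[A_t^{\mathsf T}MA_t]$ has generator
$$M\mapsto\sum_e\lambda_e\langle A_{e,\theta}^{\mathsf T}MA_{e,\theta}-M\rangle.$$
For $M=\operatorname{diag}(u)$, the averaged collision replaces $u_i,u_j$ by their mean, and the averaged thermostat halves $u_i$. The generator therefore acts on diagonal matrices as $-H$. For (5), start from an optimal coupling and use the same $w$ in both copies.

(iii) By (5), $P_t$ is a strict contraction in $W_2$ for large $t$, on the complete space of laws with finite second moment. Its fixed point $f_\infty$ is stationary, since the $P_t$ commute. The law started from any point converges to $f_\infty$, so $fP_t\to f_\infty$ weakly for every $f$.

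If $e^{-U}\in\mathcal C_N$, then $|v|^2/(2r)\le U(v)-U(0)\le|v|^2/2$. Hence $(2\pi r)^{-N/2}\le e^{-U(0)}\le(2\pi)^{-N/2}$, and $e^{-U}$ obeys the bounds in (6). These bounds pass to mixtures and to weak limits. ∎

## 3. Entropy contraction along a history

**Lemma 5.** If $\sigma\in\mathcal C_N$ and $f$ is regular, then
$$W_2(f,\sigma)^2\le2r\,S(f|\sigma),\qquad \mathbb E\,S(fK_t|\sigma K_t)\le r\,\kappa(t)\,S(f|\sigma).$$

*Proof.* We first record a formula. Let $\zeta=e^{-V}\in\mathcal C_n$. Let $\Theta=\mathrm{id}+b$ be an injective $C^1$ map with $\det D\Theta>0$, $b\in L^2(\zeta)$ and $Db\in L^1(\zeta)$. A change of variables and the integration by parts $\int\nabla V\cdot b\,d\zeta=\int\operatorname{tr}Db\,d\zeta$ give
$$S(\Theta_\#\zeta|\zeta)=\int\big[V\circ\Theta-V-\nabla V\cdot b\big]d\zeta+\int\big[\operatorname{tr}Db-\log\det D\Theta\big]d\zeta.\tag{7}$$
The first integrand lies between $|b|^2/(2r)$ and $|b|^2/2$.

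Let $\mathcal T=\mathrm{id}+u$ be the Brenier map from $\sigma=e^{-U}$ to $f$. The Brenier map between two positive, locally Hölder densities on $\mathbb R^N$ is a $C^1$ diffeomorphism (Caffarelli's regularity theory; see [CF] for unbounded domains). Thus $D\mathcal T$ is symmetric and positive definite.

Both $\mathcal T$ and $\nabla U$ lie in $L^2(\sigma)$. For compactly supported cutoffs $\chi\uparrow1$ with uniformly bounded gradients,
$$\int\chi\operatorname{tr}D\mathcal T\,d\sigma=\int\mathcal T\cdot(\chi\nabla U-\nabla\chi)\,d\sigma$$
stays bounded. Hence $D\mathcal T\in L^1(\sigma)$. Put $M=D\mathcal T-I-\log D\mathcal T$, which is positive semidefinite. By (7),
$$S(f|\sigma)\ge\int\Big(\operatorname{tr}M+\frac{|u|^2}{2r}\Big)d\sigma.\tag{8}$$
This proves the first claim.

Now fix a history, and write $A=A_t$ and $O=[A_t\ B_t]$, so that $OO^{\mathsf T}=I$. Let $\zeta$ be the product of $\sigma$ and the law of $w$. Define
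$$\hat{\mathcal T}(v,w)=(\mathcal T(v),w),\qquad b=O^{\mathsf T}O(\hat{\mathcal T}-\mathrm{id}),\qquad\Theta=\mathrm{id}+b.$$
Since $O\Theta=O\hat{\mathcal T}$, we have $fK_t=O_\#\Theta_\#\zeta$. Also $\sigma K_t=O_\#\zeta$.

The map $\Theta$ is injective. Indeed, if $\Theta z=\Theta z'$, then $z-z'$ lies in the range of $O^{\mathsf T}$, while $\hat{\mathcal T}z-\hat{\mathcal T}z'$ lies in $\ker O$. These two vectors are orthogonal, so strict monotonicity of $\hat{\mathcal T}$ gives $z=z'$.

We have $|b|=|Au|$ and $\operatorname{tr}Db=\operatorname{tr}(A\,Du\,A^{\mathsf T})$. Sylvester's determinant identity gives $\det D\Theta=\det(O\,D\hat{\mathcal T}\,O^{\mathsf T})>0$.

Let $(\xi_k)$ be an orthonormal eigenbasis of $O\,D\hat{\mathcal T}\,O^{\mathsf T}$. Apply Jensen's inequality to the spectral measure of $D\hat{\mathcal T}$ in each unit vector $O^{\mathsf T}\xi_k$, and sum over $k$. This gives
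$$\log\det D\Theta\ge\operatorname{tr}\big(O(\log D\hat{\mathcal T})O^{\mathsf T}\big)=\operatorname{tr}\big(A(\log D\mathcal T)A^{\mathsf T}\big).$$
By data processing and (7),
$$S(fK_t|\sigma K_t)\le S(\Theta_\#\zeta|\zeta)\le\int\Big(\operatorname{tr}(A^{\mathsf T}AM)+\frac12|Au|^2\Big)d\sigma .$$
Neither $M$ nor $u$ depends on the history. Taking expectations and using Lemma 4(ii) and (8) proves the second claim. ∎

## 4. Averaging over histories

### An inequality on the circle

**Lemma 6.** Let $a,b$ be bounded, Borel, $2\pi$-periodic functions with $a(0)=b(0)=0$. Suppose that for some $p\in\mathbb R$ and $0\le z\le1/50$,
$$a(\theta)-b(\phi)\le z+p(\theta-\phi)+\frac{(\theta-\phi)^2}{50}\qquad\text{for all }\theta,\phi\in\mathbb R.\tag{9}$$
Then $\langle e^a-1-b\rangle\le2z$.

*Proof.* Reflecting both functions if necessary, assume $p\le0$. Taking $\phi=0$ gives
$$a(\theta)\le z+\theta^2/50\qquad(\theta\ge0).\tag{10}$$
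For $\theta\in[0,2\pi]$, average (9) at $\phi=0$ and $\phi=2\pi$ with weights $1-\theta/2\pi$ and $\theta/2\pi$. The linear term cancels. Since $\pi^2/50<1/5$, we get
$$a(\theta)\le z+\theta(2\pi-\theta)/50<0.22<\log(5/4).$$

*Step 1: a transport bound.* Let $\omega$ be the uniform probability measure on $[0,2\pi]$. Let $\nu$ be a probability measure on $[0,2\pi]$ with $\sup_B|\nu(B)-\omega(B)|\le d$. We claim that
$$\langle b\rangle\ge\int a\,d\nu-z-d^2/5.\tag{11}$$
Let $Q$ be the nondecreasing map that pushes $\omega$ to $\nu$. For $\phi<\phi'$,
$$\nu\big((Q\phi,Q\phi')\big)\le\frac{\phi'-\phi}{2\pi}\le\nu\big([Q\phi,Q\phi']\big).$$
Hence $s(\phi)=Q\phi-\phi$ has oscillation at most $2\pi d$, and so has variance at most $\pi^2d^2$. Apply (9) to the pair $(Q\phi,\ \phi+\langle s\rangle)$ and average over $\phi$. The linear term vanishes, and periodicity of $b$ gives (11).

*Step 2: the choice of $\nu$.* Put $h=e^a$, $Z=\langle h\rangle$ and $d=\langle|h-1|\rangle$. Then $h\le5/4$. The function $\ell(x)=x\log x-x+1$ satisfies $\ell(1)=\ell'(1)=0$ and $\ell''\ge4/5$ on $(0,5/4]$. Therefore
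$$\langle ah\rangle=Z-1+\langle\ell(h)\rangle\ge Z-1+\tfrac25d^2.\tag{12}$$

If $Z\le1$, let $\nu$ be $h\omega$ plus an atom of mass $1-Z$ at $0$. Its total variation distance from $\omega$ is $\langle(1-h)_+\rangle\le d$. Since $a(0)=0$, we have $\int a\,d\nu=\langle ah\rangle$. Then (11) and (12) give $\langle b\rangle\ge Z-1-z$.

If $Z>1$, choose $J=[0,\theta_0]$ with $\int_Jh\,d\omega=Z-1$, and let $\nu=h\mathbf 1_{J^c}\,\omega$. Its distance from $\omega$ is at most $\langle(h-1)_+\rangle\le d$. Moreover,
$$\omega(J)\le Z-1+\langle(1-h)_+\rangle=\langle(h-1)_+\rangle\le d,$$
so $\theta_0\le2\pi d$. By (10) and $Z-1\le1/4$,
$$\int_Jah\,d\omega\le\frac14\Big(z+\frac{4\pi^2d^2}{50}\Big)\le\frac z4+\frac{d^2}5.$$
Now (11) and (12) give $\langle b\rangle\ge Z-1-5z/4$. ∎

### A comparison principle

Let $\mathcal X\subset\mathcal C_N$ be nonempty and invariant under all the kernels $K_{e,\theta}$. Call $c:\mathcal X\times\mathcal X\to[0,\infty)$ an *admissible cost* if $c(\sigma,\sigma)=0$ and, for all $\sigma,\tau\in\mathcal X$ and every $e$, there is $p\in\mathbb R$ such that
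$$c(\sigma K_{e,\theta},\tau K_{e,\phi})\le c(\sigma,\tau)+p(\theta-\phi)+\frac{(\theta-\phi)^2}{50}\qquad\text{for all }\theta,\phi\in\mathbb R.\tag{13}$$

**Proposition 7.** Let $c$ be admissible. Let $\Phi,\Psi$ be bounded, weakly continuous functions on $\mathcal X$ with $\Phi(\sigma)\le\Psi(\tau)+c(\sigma,\tau)$ for all $\sigma,\tau$. Then
$$\log\mathbb E\,e^{\Phi(\sigma K_s)}\le\mathbb E\,\Psi(\sigma K_s)\qquad(\sigma\in\mathcal X,\ s\ge0).$$

*Proof.* Define
$$\Phi_s(\sigma)=\log\mathbb Ee^{\Phi(\sigma K_s)},\qquad\Psi_s(\tau)=\mathbb E\Psi(\tau K_s),$$
$$\Delta_s(\sigma,\tau)=\Phi_s(\sigma)-\Psi_s(\tau)-c(\sigma,\tau),\qquad M_s=\sup_{\sigma,\tau}\Delta_s(\sigma,\tau).$$
The quantities $\Phi_s,\Psi_s,M_s$ are bounded uniformly in $s$, and $M_0\le0$.

The process $\sigma K_s$ is a Markov jump process on $\mathcal X$ with bounded rates. Its backward equation gives
$$\partial_s\Delta_s(\sigma,\tau)=\sum_e\lambda_e\langle \exp(a_e)-1-b_e\rangle,$$
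where
$$a_e(\theta)=\Phi_s(\sigma K_{e,\theta})-\Phi_s(\sigma),\qquad b_e(\theta)=\Psi_s(\tau K_{e,\theta})-\Psi_s(\tau).$$
Both functions vanish at $0$. By (13) and $\Delta_s(\sigma K_{e,\theta},\tau K_{e,\phi})\le M_s$, they satisfy (9) with $z=M_s-\Delta_s(\sigma,\tau)\ge0$.

If $z\le1/50$, we apply Lemma 6. If $z>1/50$, we use that $a_e,b_e$ are uniformly bounded. In both cases
$$\partial_s\Delta_s\le L\,(M_s-\Delta_s),$$
with a finite $L>0$ independent of $s,\sigma,\tau$.

Fix $s_0$ and put $M^*=\sup_{s\le s_0}M_s$. Then $\partial_s(M^*-\Delta_s)\ge-L(M^*-\Delta_s)$ for $s\le s_0$, so
$$M^*-\Delta_s(\sigma,\tau)\ge e^{-Ls_0}(M^*-M_0).$$
The infimum of the left side over $s\le s_0$ and $\sigma,\tau$ is $0$. Hence $M^*\le M_0\le0$. Taking $\tau=\sigma$ finishes the proof. ∎

The next proposition reduces the upper bounds of Theorem 1 to an inequality that does not involve $f_\infty$.

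**Proposition 8.** Let $c$ be admissible on $\mathcal X$, and fix $t\ge0$ and $k>0$. Suppose that
$$S(fP_t|\tau P_t)\le k\,\big[S(f|\sigma)+c(\sigma,\tau)\big]\tag{14}$$
for all regular $f$ and all $\sigma,\tau\in\mathcal X$. Then $\eta(t)\le k$.

*Proof.* Let $F$ be bounded and Lipschitz. Then so is $G=P_tF/k$. Set
$$\Phi(\sigma)=\log\int e^Gd\sigma,\qquad\Psi(\tau)=\frac1k\log\int e^Fd(\tau P_t).$$
Take $f\propto e^G\sigma$, which is regular. By (2) and (14),
$$\Phi(\sigma)=\frac1k\int F\,d(fP_t)-S(f|\sigma)\le\Psi(\tau)+\frac1kS(fP_t|\tau P_t)-S(f|\sigma)\le\Psi(\tau)+c(\sigma,\tau).$$
Proposition 7 and Jensen's inequality give
$$\log\int e^Gd(\sigma P_s)\le\mathbb E\Psi(\sigma K_s)\le\frac1k\log\int e^Fd(\sigma P_{s+t}).$$
Letting $s\to\infty$ yields $k\log\int e^Gdf_\infty\le\log\int e^Fdf_\infty$. For an arbitrary probability measure $f$, it follows from (2) that
$$\int F\,d(fP_t)=k\int G\,df\le k\,S(f|f_\infty)+\log\int e^Fdf_\infty .$$
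Taking the supremum over $F$ in (2) gives $S(fP_t|f_\infty)\le kS(f|f_\infty)$. ∎

## 5. The upper bound in Theorem 1(a)

Given an interaction $e$, put $\hat\sigma=\sigma$ if $e$ is a collision, and $\hat\sigma=\sigma\otimes g_e$ if $e$ is a thermostat. In both cases $\sigma K_{e,\theta}$ is the marginal of $(R_\theta)_\#\hat\sigma$ on the first $N$ coordinates. Here $R_\theta$ is the rotation by $\theta$ in a coordinate plane $(i,j)$, with $j=N+1$ for a thermostat.

**Lemma 9.** Let $\delta>0$ and $\alpha=1/(60\delta)$. Then
$$c(\sigma,\tau)=\log\int(\sigma/\tau)^\alpha\,d\sigma$$
is an admissible cost on $\mathcal C_N$.

*Proof.* The cost is $\alpha$ times the Rényi divergence of order $1+\alpha$. By Jensen's inequality it is nonnegative and does not increase under taking marginals. It is unchanged by a common rotation or a common tensor factor. Write $\hat\sigma=e^{-U}$ and $\hat\tau=e^{-V}$. Then
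$$c(\sigma K_{e,\theta},\tau K_{e,\phi})\le\psi(\theta-\phi),\qquad\psi(s):=\log\int e^{\alpha V(R_sv)-(1+\alpha)U(v)}dv,$$
and $\psi(0)=c(\sigma,\tau)$. It suffices to show that $\psi$ is finite and $\psi''\le1/25$.

The negative of the exponent has Hessian at least $L^{-1}I$, where
$$L^{-1}=\frac{1+\alpha}r-\alpha=\frac{59}{60r}.$$
So $\psi$ is finite, and we may differentiate twice under the integral.

Put $W(x)=V(x)-\frac14(1+r^{-1})|x|^2$. Then $\|\nabla^2W\|\le h:=\delta/(2r)$, and $\alpha hL=1/118$. The generator $\mathcal D=x_j\partial_i-x_i\partial_j$ of the rotation annihilates $|x|^2$. Therefore
$$\psi''(s)=\alpha\int\mathcal D^2W\,d\zeta+\alpha^2\operatorname{Var}_\zeta(\mathcal DW),\qquad\zeta(x)\propto e^{\alpha V(x)-(1+\alpha)U(R_{-s}x)}.$$

The measure $\zeta$ is even and satisfies (3) with constant $L$. If $q$ is odd and $1$-Lipschitz, applying (3) to $q$ and then to $q^2$ gives
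$$\int q^2d\zeta\le L,\qquad\int q^4d\zeta\le5L^2.$$
These bounds apply to $x_i$, $x_j$, $\partial_iW/h$ and $\partial_jW/h$. Since
$$\mathcal D^2W=x_j^2\,\partial_i^2W-2x_ix_j\,\partial_i\partial_jW+x_i^2\,\partial_j^2W-x_i\partial_iW-x_j\partial_jW,$$
and the first three terms sum to at most $h(x_i^2+x_j^2)$, we get $\int\mathcal D^2W\,d\zeta\le4hL$. Hölder's inequality gives $\|\mathcal DW\|_{L^2(\zeta)}\le2\sqrt5\,hL$. Hence
$$\psi''\le\frac4{118}+\frac{20}{118^2}<\frac1{25}.\qquad∎$$

Let $\delta>0$, let $f$ be regular, and let $\sigma,\tau\in\mathcal C_N$. Applying (2) to $\alpha\log(\sigma/\tau)$ gives
$$S(f|\tau)=S(f|\sigma)+\int\log\frac\sigma\tau\,df\le S(f|\sigma)+\frac1\alpha\big[S(f|\sigma)+c(\sigma,\tau)\big].$$
By joint convexity and Lemma 5,
$$S(fP_t|\tau P_t)\le r\kappa(t)S(f|\tau)\le r(1+60\delta)\kappa(t)\big[S(f|\sigma)+c(\sigma,\tau)\big].$$
If $\delta=0$, then $\mathcal C_N=\{\gamma_I\}$ and the last display holds with $c=0$. In both cases Proposition 8 proves the upper bound in Theorem 1(a). ∎

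## 6. Proofs of Theorem 3 and Theorem 1(b)

**Lemma 10.** Let $\sigma,\tau$ be probability measures on $\mathbb R^N$. Suppose that every coordinate under $\sigma$ and $\tau$, and every thermostat velocity, has second moment at most $\Lambda$, where $\Lambda>0$. Then $c=W_2^2/(100\Lambda)$ satisfies (13). No other assumption on the thermostat laws is needed.

*Proof.* Let $(X,Y)$ be an optimal coupling of $\sigma,\tau$. If $e$ is a thermostat, append the same independent sample $w$ to both vectors. Then
$$W_2(\sigma K_{e,\theta},\tau K_{e,\phi})^2\le\psi(\theta-\phi),\qquad\psi(s):=\mathbb E|R_sX-Y|^2,$$
and $\psi(0)=W_2(\sigma,\tau)^2$. If $\Pi$ is the projection onto the plane of rotation, then $\psi''(s)=2\,\mathbb E[R_s\Pi X\cdot\Pi Y]\le4\Lambda$. Taylor's formula gives (13). ∎

### Proof of Theorem 3

By (3) and Lemma 10, $c=W_2^2/(100r)$ is admissible on $\mathcal C_N$. Let $F,G$ be bounded Lipschitz functions with
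$$G(v)\le F(v')+\frac{|v-v'|^2}{102r}\qquad\text{for all }v,v'.$$
Let $\sigma,\tau\in\mathcal C_N$ and $f\propto e^G\sigma$. By (2) and Lemma 5,
$$\log\int e^Gd\sigma\le\int F\,d\tau+\frac{W_2(f,\tau)^2}{102r}-\frac{W_2(f,\sigma)^2}{2r}\le\int F\,d\tau+c(\sigma,\tau).$$
The last step uses the triangle inequality and $(x+y)^2/102\le x^2/2+y^2/100$.

Apply Proposition 7 and let $s\to\infty$ to get $\log\int e^Gdf_\infty\le\int F\,df_\infty$. By (2), every probability measure $f$ satisfies
$$\int G\,df-\int F\,df_\infty\le S(f|f_\infty).$$
Kantorovich duality gives $W_2(f,f_\infty)^2\le102r\,S(f|f_\infty)$. Undoing the rescaling proves the theorem. ∎

### Proof of Theorem 1(b)

By (a), we may assume $\delta>0$. Let $\mathcal X=\{\gamma_x:I\le x\le rI\}$, and put
$$d(x,y)=W_2(\gamma_{x-I},\gamma_{y-I}),\qquad q=\delta/r<1.$$
For Maxwellian thermostats, $\gamma_xK_t=\gamma_{x_t}$ belongs to $\mathcal X$. By (4),
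$$x_t-I=A_t(x-I)A_t^{\mathsf T}+B_t(\mathbf T-I)B_t^{\mathsf T},$$
where $\mathbf T$ is the diagonal covariance matrix of $w$.

Thus $\gamma_{x-I}$ evolves by the same dynamics with every temperature lowered by $1$, and all variances in that dynamics are at most $\delta$. By Lemma 10, the cost $c(\gamma_x,\gamma_y)=d(x,y)^2/(100\delta)$ is admissible on $\mathcal X$. The coupling used for (5) gives
$$\mathbb E\,d(x_t,y_t)^2\le\kappa(t)\,d(x,y)^2.\tag{15}$$

**Lemma 11.** If $\gamma_x,\gamma_y\in\mathcal X$ and $S(g|\gamma_x)<\infty$, then
$$S(g|\gamma_y)\le S(g|\gamma_x)+\tfrac32q\,W_2(g,\gamma_x)^2+3\,d(x,y)^2.$$

*Proof.* Write $d=d(x,y)$, and let $(X,Y)$ be an optimal coupling for $d$. Then
$$x-y=\mathbb E[(X-Y)X^{\mathsf T}]+\mathbb E[Y(X-Y)^{\mathsf T}].$$
For any random vectors $\xi,\xi'$, the Cauchy–Schwarz inequality applied row by row gives
$$\|\mathbb E[\xi\xi'^{\mathsf T}]\|_{HS}^2\le\mathbb E|\xi|^2\,\|\mathbb E[\xi'\xi'^{\mathsf T}]\|.$$
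The vectors $x^{-1/2}X$ and $y^{-1/2}Y$ have covariances $I-x^{-1}$ and $I-y^{-1}$, both at most $qI$. Since $x,y\ge I$, it follows that
$$J:=\|y^{-1/2}(x-y)x^{-1/2}\|_{HS}^2\le4qd^2.$$
The formula for Gaussian relative entropy gives
$$S(\gamma_x|\gamma_y)+S(\gamma_y|\gamma_x)=\tfrac12\operatorname{tr}(y^{-1}x+x^{-1}y-2I)=J/2.$$

Put $M=y^{-1}-x^{-1}$, so that $\|M\|\le q$ and $\log(\gamma_x/\gamma_y)(v)=\frac12v\cdot Mv+\text{const}$. Let $(Z,Z+\xi)$ be an optimal coupling of $(\gamma_x,g)$, and write $W=W_2(g,\gamma_x)$. We have
$$\mathbb E|MZ|^2=\|y^{-1}(x-y)x^{-1/2}\|_{HS}^2\le J.$$
Therefore
$$S(g|\gamma_y)-S(g|\gamma_x)=S(\gamma_x|\gamma_y)+\mathbb E[\xi\cdot MZ]+\tfrac12\mathbb E[\xi\cdot M\xi]\le2qd^2+2\sqrt q\,dW+\tfrac12qW^2.$$
Finally, use $2\sqrt q\,dW\le d^2+qW^2$ and $q<1$. ∎

Let $f$ be regular. Apply Lemma 11 to $g=fK_t$ and the pair $x_t,y_t$, and take expectations. Joint convexity, Lemma 5, (5) and (15) give
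$$
\begin{aligned}
S(fP_t|\gamma_yP_t)&\le\kappa(t)\big[(r+3qr)S(f|\gamma_x)+3d(x,y)^2\big]\\
&=\kappa(t)\big[(1+4\delta)S(f|\gamma_x)+300\delta\,c(\gamma_x,\gamma_y)\big].
\end{aligned}
$$
So (14) holds with $k=(1+300\delta)\kappa(t)$, and Proposition 8 proves Theorem 1(b). ∎

## 7. Lower bounds

### The lower bound in Theorem 1(a)

Choose $i$ with $(e^{-tH}\mathbf 1)_i=\kappa(t)$. Let $f$ be $\gamma_I$ translated by $R$ in coordinate $i$. By (6),
$$S(f|f_\infty)\le R^2/2+O(1)\qquad(R\to\infty).$$
By Lemma 4(ii), $\int|v|^2d(fP_t)\ge R^2\kappa(t)$. For $0<\beta<1/(2r)$, (6) shows that $\int e^{\beta|v|^2}df_\infty<\infty$. So (2) gives
$$S(fP_t|f_\infty)\ge\beta R^2\kappa(t)-O(1).$$
Letting $R\to\infty$ and then $\beta\uparrow1/(2r)$ yields $\eta(t)\ge\kappa(t)/r$.

By the semigroup property, $\eta(t)^n\ge\eta(nt)\ge e^{-\rho nt}/r$. Taking $n$-th roots and letting $n\to\infty$ gives $\eta(t)\ge e^{-\rho t}$. ∎

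### Proof of Theorem 1(c)

Take $N=1$ and two Maxwellian thermostats, with temperatures $1$ and $r$ and rates $1-\varepsilon$ and $\varepsilon$, where $\varepsilon=e^{-n}$. The scalar $A_t$ is a product of cosines whose law does not depend on $n$. It satisfies
$$\mathbb EA_t^2=\kappa(t)=e^{-t/2},\qquad\mathbb EA_t^4=e^{-5t/8}.$$
Suppose that $\eta(t)\le C_0\kappa(t)$ for all $n$ and $t$. We show that $C_0\ge r$.

We have $f_\infty=\mathbb E\gamma_X$, where the law of $X\in[1,r]$ is invariant under $x\mapsto x\cos^2\theta+T\sin^2\theta$. Here $T=r$ with probability $\varepsilon$, and $T=1$ otherwise. Such an invariant law exists by compactness, and it satisfies $\mathbb EX=1+\varepsilon\delta$.

Fix $u,u'\in(1,r)$, $0<\beta<1/(2u)$ and $s>0$. Markov's inequality and invariance give
$$\mathbb P(X>u)\le\frac{\varepsilon\delta}{u-1},\qquad\mathbb P(X\ge u')\ge\varepsilon\,\mathbb P(r\sin^2\theta\ge u').$$

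Let $f$ be the Gaussian with mean $\sqrt{sn}$ and variance $1$. The second estimate gives $f_\infty(v)\ge c_0\,\varepsilon\,e^{-v^2/(2u')}$ with $c_0>0$ independent of $n$. Hence, as $n\to\infty$,
$$S(f|f_\infty)\le n\Big(1+\frac s{2u'}\Big)+O(1).$$

Let $F(v)=\min\{\beta v^2,n\}$. The first estimate gives
$$\int e^Fdf_\infty\le(1-2\beta u)^{-1/2}+e^n\,\mathbb P(X>u)=O(1).$$
The velocity at time $t$ equals $A_t\sqrt{sn}$ plus a term with second moment at most $r$. By (2) and $\min\{y,1\}\ge y-y^2$,
$$\liminf_{n\to\infty}\frac1nS(fP_t|f_\infty)\ge\mathbb E\min\{\beta sA_t^2,1\}\ge\beta se^{-t/2}-\beta^2s^2e^{-5t/8}.$$
Consequently
$$C_0\Big(1+\frac s{2u'}\Big)\ge\beta s-\beta^2s^2e^{-t/8}.$$
Let $t\to\infty$ and then $s\to\infty$ to obtain $C_0\ge2\beta u'$. Finally let $u\downarrow1$, $\beta\uparrow1/2$ and $u'\uparrow r$. ∎

## 8. Proof of Corollary 2

The matrix $e^{-tH}$ has nonnegative entries. So if $\varphi>0$ and $H\varphi\ge a\varphi$ entrywise, then
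$$\kappa(t)\le\frac{\max\varphi}{\min\varphi}\,e^{-at}.\tag{16}$$

(i) Here $H\mathbf 1=\frac\mu2\mathbf 1$, so $\kappa(t)=e^{-\mu t/2}$.

(ii) Let $\varphi=1$ on the thermostated particles and $\varphi=1+\frac{\mu(N-1)}{2\lambda N}$ on the others. Direct computation gives
$$H\varphi=\frac{\mu m}{2N}\mathbf 1\ge\frac{\lambda\mu}{2\lambda+\mu}\,\frac mN\,\varphi.$$
The upper bound follows from (16). The Rayleigh quotient of $\mathbf 1$ gives $\rho\le\mu m/(2N)$, and hence the lower bound.

(iii) Here $2H$ is the discrete Dirichlet Laplacian on $\{1,\dots,N\}$, which gives the value of $\rho$. Take
$$\varphi_i=\cos\Big(\frac{\pi i}{2(N+1)}-\frac\pi4\Big)\in[2^{-1/2},1].$$
Then $H\varphi\ge\big(1-\cos\frac\pi{2(N+1)}\big)\varphi\ge(N+1)^{-2}\varphi$, and (16) applies. ∎

**Remark.** The thermostat in [TV] resamples the velocity, which corresponds to the fixed angle $\theta=\pi/2$. At a single temperature we have $\gamma_IK_t=\gamma_I$, so Lemma 5 and convexity suffice for the upper bound. The only change is that $\mu_i$ becomes $2\mu_i$ in Lemma 4(ii). For the model of [TV] this gives
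$$S(f_t|\gamma)\le\Big(1+\frac\mu\lambda\Big)\exp\Big(-\frac{\lambda\mu}{\lambda+\mu}\,\frac mN\,t\Big)S(f_0|\gamma).$$
This improves their rate of order $m/N^2$ to the order $m/N$ of the spectral gap. Resampling thermostats at different temperatures are not covered by our argument.

## References

[ALZ] F. Ascolani, H. Lavenant, G. Zanella, *Entropy contraction of the Gibbs sampler under log-concavity*, arXiv:2410.00858.

[Ba] F. Barthe, *On a reverse form of the Brascamp–Lieb inequality*, Invent. Math. 134 (1998).

[BG] S. Bobkov, F. Götze, *Exponential integrability and transportation cost related to logarithmic Sobolev inequalities*, J. Funct. Anal. 163 (1999).

[BGLR] F. Bonetto, A. Geisinger, M. Loss, T. Ried, *Entropy decay for the Kac evolution*, arXiv:1707.09584.

[BHL] F. Bonetto, R. Han, M. Loss, *Decay of information for the Kac evolution*, arXiv:2011.01804.

[BL] H. J. Brascamp, E. H. Lieb, *On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems*, J. Funct. Anal. 22 (1976).

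[BLP] F. Bonetto, M. Loss, M. Powell, *A Kac system interacting with two heat reservoirs*, arXiv:2508.13122.

[BLV] F. Bonetto, M. Loss, R. Vaidyanathan, *The Kac model coupled to a thermostat*, J. Stat. Phys. 156 (2014), 647–667.

[CF] D. Cordero-Erausquin, A. Figalli, *Regularity of monotone transport maps between unbounded domains*, Discrete Contin. Dyn. Syst. 39 (2019).

[CLM] E. Carlen, J. Lebowitz, C. Mouhot, *Exponential approach to, and properties of, a non-equilibrium steady state in a dilute gas*, Braz. J. Probab. Stat. 29 (2015), 372–386.

[Co] D. Cordero-Erausquin, *Some applications of mass transport to Gaussian-type inequalities*, Arch. Ration. Mech. Anal. 161 (2002).

[DFG] A. De Masi, P. A. Ferrari, D. Gabrielli, *Hidden temperature in the KMP model*, arXiv:2310.01672.

[Ev] J. Evans, *Non-equilibrium steady states in Kac's model coupled to a thermostat*, J. Stat. Phys. 164 (2016), 1103–1121.

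[FG] A. Figalli, N. Gigli, *A new transportation distance between non-negative measures, with applications to gradient flows with Dirichlet boundary conditions*, J. Math. Pures Appl. 94 (2010).

[Ha] L. Hauger, *Decay of entropy and information for multidimensional Kac models*, arXiv:2301.09592.

[Lu] J. Lu, *Log-Sobolev inequalities for boundary-driven anharmonic chains*, arXiv:2607.13953.

[TV] H. Tossounian, R. Vaidyanathan, *Partially thermostated Kac model*, arXiv:1501.06104.
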